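\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\def\E{{\mathbb E}} \def\P{{\mathbb P}} \def\R{{\mathbb R}}
\def\normal{{\sf N}} \def\Tr{{\rm Tr}\,} \def\de{{\rm d}}
\def\<{\langle} \def\>{\rangle} \def\eps{\varepsilon}
\def\cB{{\cal B}} \def\cN{{\cal N}} \def\ind{{\bf 1}}

\begin{document}
\title{Necessary and Sufficient Conditions for Universality in
Communications and Statistical Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the random matrices with i.i.d.\ columns, or i.i.d.\ rows, for
which a linear observation model carries the same information as with a
Gaussian matrix. If the signatures of a CDMA system are drawn from an arbitrary
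isotropic distribution, then Tanaka's formula holds for all inputs and noise
levels if and only if the spectrum obeys the Marchenko--Pastur law. This happens
if and only if a typical signature has unit norm and is nearly orthogonal to all
the others. In linear regression, the mutual information is universal for all
signal distributions if and only if quadratic forms in the features concentrate.
The coordinates may be arbitrarily dependent, only second moments are assumed,
and first order phase transitions are allowed.
\end{abstract}

\section{Introduction}

Large random systems tend to forget how they were generated. The standard
illustration in random matrix theory is the Marchenko--Pastur law
\cite{MarPas}. Let $A$ be an $m\times n$ matrix with i.i.d.\ $\normal(0,1/m)$
entries, and let $n/m\to\beta$. The spectral distribution of $AA^\top$ converges
to a law $\mu_\beta$, whose transform $r(t)=\int(1+tx)^{-1}\mu_\beta(\de x)$
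solves
\begin{equation}\label{eq:MP}
1-r=\frac{\beta\,t r}{1+tr}\,,\qquad t>0 .
\end{equation}
Neither Gaussianity nor independence of the entries is essential. It is enough
that the columns be i.i.d.\ and isotropic with concentrated quadratic forms
\cite{BaiZhou}, and sharp conditions are known \cite{Yaskov}. The columns can even
be words of an algebraic code \cite{BT}.

In communications theory, the spectrum determines the capacity with Gaussian
inputs. With discrete inputs the capacity is not a spectral quantity. For random
spreading it was predicted by Tanaka \cite{Tanaka} and by Guo and Verd\'u
\cite{GuoVerdu}. After partial results \cite{MoT,KoM}, the prediction was proved
for Gaussian matrices \cite{RP,BMDK,BKMMZ}. Korada and Montanari \cite{KM} used
Chatterjee's form of the Lindeberg principle \cite{Chat} to show that the capacity
is the same for all matrices with i.i.d.\ entries of bounded sixth moment, and for
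their sparse versions as the degree grows. That method replaces one entry at a
time, so it needs independent chips. The signatures used in practice are far from
having this property.

The same issue arises in statistical learning under the name of Gaussian
equivalence. Features computed by a neural network have strongly dependent
coordinates, yet often behave like Gaussian ones \cite{Goldt,HuLu}. The general
theorems, for empirical risk minimization \cite{MS} and Bayesian matrix sensing
\cite{Xu}, assume a central limit theorem for projections of the features,
uniformly over the parameter set. Related results for tensor models appear in
\cite{ZR}. For nearly deterministic matrices, universality is known for convex
estimators \cite{DSL} and iterative algorithms \cite{WZF,Gorini}. These do not
determine the mutual information when the replica equations have several
solutions.

This paper shows that, when the columns or the rows are i.i.d., information is
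exactly as universal as the spectrum. Theorem~\ref{thm:cdma} treats independent
users and Theorem~\ref{thm:reg} independent samples. Both give necessary and
sufficient conditions. Fully deterministic matrices are not covered. The common
tool is a criterion for a direction to look Gaussian under a posterior
distribution.

\subsection{Local Normality Principle}

Let $S$ be a random vector in $\R^d$, let $D$ be an auxiliary random variable, and
let $Y=S+Z$ with $Z\sim\normal(0,I)$ independent of $(S,D)$. Denote by $p$ the
conditional density of $Y$ given $D$, and put $\psi=-\nabla\log p$ and
$H=-\nabla^2\log p$. Differentiation under the integral sign gives
\begin{equation}\label{eq:tweedie}
\psi(Y)=\E[Z\,|\,Y,D],\qquad H(Y)=I-{\rm Cov}(Z\,|\,Y,D).
\end{equation}
For a random vector $a$ independent of $(S,D,Z)$, define
\[
\ell(\theta)=\log p(Y+\theta a)-\log p(Y),\qquad \xi=\<a,\psi(Y)\>.
\]

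\begin{theorem}[Local Normality Principle]\label{thm:lan}
Consider a sequence of such models with $|a|\le K$. Let $\gamma(y)=\gamma(y;a,D)$
be nonnegative and uniformly bounded. Assume that, in probability,
\[
{\rm (i)}\ \ a^\top H(Y)a-\gamma(Y)\to0,\qquad
{\rm (ii)}\ \ \gamma(Y+\theta a)-\gamma(Y)\to0\ \text{ for each }\theta\in\R .
\]
Then, with $\gamma=\gamma(Y)$, for every $T<\infty$,
\begin{equation}\label{eq:lan}
\E\sup_{|\theta|\le T}\Big|\ell(\theta)+\theta\xi+\frac{\theta^2}{2}\gamma\Big|\to0 .
\end{equation}
Moreover $\E\xi^2\le K^2$, and under every subsequential limit of $(\xi,\gamma)$ the
conditional law of $\xi$ given $\gamma$ is $\normal(0,\gamma)$.
\end{theorem}

The conclusion is local asymptotic normality in the sense of Le Cam \cite{LeCam}.
The point is that (i) concerns a single \emph{quadratic} form in $a$. No higher
cumulant has to be estimated, because the law of $Y+\theta a$ is contiguous to that
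of $Y$. Conditional central limit theorems for Gaussian directions $a$ were proved
in \cite{Reeves} and are central to \cite{RP}. The proof of Theorem~\ref{thm:lan} is
in Section~\ref{sec:proof1}.

\section{Applications}\label{sec:appl}

We apply Theorem~\ref{thm:lan} to code division multiple access and to Bayesian
regression. The proofs are collected in Section~\ref{sec:proof2}.

Logarithms are natural. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and
$\|\cdot\|_F$ for the operator and Frobenius norms, and $\preceq$ for the
semidefinite order. All distributions may depend on the dimension, except for the
scalar input law and the output channel. We write $a'$ for an independent copy of
$a$.

\begin{definition}[Incoherent and Concentrated Vectors]
A sequence of random vectors $a\in\R^m$ is \emph{isotropic} if $\E aa^\top=I/m$. It
is \emph{incoherent} if $|a|\to1$ in probability and
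\[
m\,\P\big(|\<a,a'\>|>\eps\big)\to0\qquad\text{for every }\eps>0 .
\]
A sequence of random vectors $a\in\R^n$ is \emph{concentrated} if
\[
\kappa(a)\equiv\sup_{B=B^\top,\ \|B\|\le1}\E\big|a^\top Ba-\E\,a^\top Ba\big|\to0 .
\]
\end{definition}

\subsection{Capacity of a CDMA System}

There are $n$ users and $m$ chips. User $i$ has a signature $a_i\in\R^m$ and sends a
symbol $X_i$. The symbols are i.i.d.\ with law $P$. The receiver knows the matrix
$A=(a_1,\dots,a_n)$ and observes
\[
Y=\sum_{i=1}^na_iX_i+\sigma Z,\qquad Z\sim\normal(0,I_m).
\]
The capacity per user under the input law $P$ is $C_n(A)=n^{-1}I(X;Y)$, computed for
the given matrix $A$. Let $I_P(\gamma)$ be the mutual information of the scalar
channel $\sqrt\gamma X_1+\normal(0,1)$. Tanaka's formula at load $\beta$ is
\begin{equation}\label{eq:tanaka}
C_{\rm RS}=\min_{\gamma>0}\Big\{I_P(\gamma)+\frac1{2\beta}
\big(\sigma^2\gamma-1-\log(\sigma^2\gamma)\big)\Big\}.
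\end{equation}

\begin{theorem}[Characterization of Universality for CDMA]\label{thm:cdma}
Let $a_1,\dots,a_n$ be i.i.d.\ copies of an isotropic vector $a\in\R^m$, with
$n/m\to\beta\in(0,\infty)$. The following are equivalent.
\begin{enumerate}
\item[(a)] The vector $a$ is incoherent.
\item[(b)] The expected spectral distribution of $AA^\top$ converges weakly to $\mu_\beta$.
\item[(c)] For every $P$ of finite variance and every $\sigma>0$, $\E C_n(A)\to C_{\rm RS}$.
\end{enumerate}
When they hold, $C_n(A)\to C_{\rm RS}$ in probability as well.
\end{theorem}

Thus universality for Gaussian inputs forces universality for every input. The proof
does not rely on the known case of Gaussian matrices. It also yields the performance
of the optimal detector.

\begin{corollary}[Bit Error Rate]\label{cor:ber}
Assume (a), let $P$ be uniform on $\{+1,-1\}$, and suppose that \eqref{eq:tanaka} has
a unique minimizer $\gamma_*$. Then the expected bit error rate of the symbol MAP
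detector converges to $\P(\normal(0,1)>\sqrt{\gamma_*})$.
\end{corollary}

Condition (a) is easy to check. It holds whenever $|a|\to1$ in probability and
$m\E\<a,a'\>^4\to0$. This covers the dense and sparse ensembles of \cite{KM}, as well
as Kronecker products of independent sign vectors. Here are two further examples.

\emph{Algebraic signatures.} Let $a$ be uniform on a tight frame of $N$ unit vectors
whose pairwise inner products tend to zero uniformly. Then (a) holds if and only if
$N/m\to\infty$. A binary linear code, mapped to $\pm m^{-1/2}$, is such a frame if its
dual distance is at least $3$ and its nonzero words have weight $(\frac12+o(1))m$.
Gold and Kasami sequences with their cyclic shifts therefore attain
\eqref{eq:tanaka}. No pool of size $O(m)$ satisfies (a), since two users collide with
probability at least of order $1/m$.

\emph{Sparse signatures with arbitrary geometry.} Fix any $w$-regular graph on the
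$m$ chips. Each user picks a uniform vertex and places independent signs
$\pm w^{-1/2}$ on its neighborhood. If $U,U'$ are two such neighborhoods, then
$\E\<a,a'\>^4\le3\E|U\cap U'|^2/w^4\le3/(wm)$. Hence sparse-dense equivalence holds
for every sequence of graphs with $w\to\infty$, however slowly.

\subsection{Bayesian Regression}

We now let the rows be independent, and we allow the signal to be arbitrary. Let
$X\in\R^n$ be any random vector with $\E|X|^2\le\rho n$, for a constant $\rho$. Let
$a\in\R^n$ satisfy $n\E aa^\top=Q\preceq I$. The matrix $A$ is independent of $X$, and
its rows $a_1,\dots,a_m$ are i.i.d.\ copies of $a$, with $m/n\to\alpha\in(0,\infty)$.
The response $y_i$ is the output of a memoryless channel $W$ with input $\<a_i,X\>$.
We compare $A$ with the matrix $G$ whose rows are i.i.d.\ $\normal(0,Q/n)$. Write
$I_n(A)=I(X;y\,|\,A)$, and define $I_n(G)$ likewise.

Let $I_W(\pi)$ be the mutual information of $W$ under the input law $\pi$. Call $W$
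\emph{regular} if $I_W$ is continuous for the Wasserstein distance ${\sf W}_2$ and
$I_W(\pi)^2\le C(1+\int x^2\de\pi)$. A finite-output channel with continuous
transition probabilities, such as the logistic one, is regular. By
\eqref{eq:cont} below, so is $y=\varphi(x)+\normal(0,\sigma^2)$ for Lipschitz
$\varphi$.

\begin{theorem}[Characterization of Universality for Regression]\label{thm:reg}
\hfill
\begin{enumerate}
\item[(a)] For the channel $y=x+\normal(0,1)$, we have $I_n(A)-I_n(G)=o(n)$ for every
$\alpha$ and every sequence of signals if and only if $a$ is concentrated.
\item[(b)] Suppose that $a$ is concentrated and that, for each $t\in\R$,
\begin{equation}\label{eq:clt}
\E\big[e^{it\<a,X\>}\,\big|\,X\big]-e^{-t^2X^\top QX/2n}\to0\quad\text{in probability}.
\end{equation}
Then $I_n(A)-I_n(G)=o(n)$ for every regular channel.
\item[(c)] If $a$ is concentrated and $X$ has i.i.d.\ centered entries, with a fixed law
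of finite variance, then \eqref{eq:clt} holds.
\end{enumerate}
\end{theorem}

Part (a) assumes no central limit theorem, and part (b) assumes one only along the
true signal. The signal may be sparse, low rank, or a codeword. When $Q=I$, parts (b)
and (c) transfer the replica formulas of \cite{BKMMZ}, for centered priors and regular
channels, to all concentrated features.

For example, let $a=F(\omega)/\sqrt n$ be centered, with $\omega$ a standard Gaussian
vector of any dimension and $F$ a $1$-Lipschitz map. The Poincar\'e inequality gives
$Q\preceq I$ and $\kappa(a)\le2/\sqrt n$. Up to scaling, this includes the output of
any generative network of fixed depth with Lipschitz activations and weights of bounded
operator norm, trained or not. The normalized vector of all multilinear monomials of a
fixed degree in independent signs is also concentrated \cite{BVZ}.

\section{Proof of Theorem~\ref{thm:lan}}\label{sec:proof1}

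Let $F\ge0$ be a function of $y$ that may also depend on $(a,D)$. Shifting $Z$ and
applying Cauchy--Schwarz,
\begin{equation}\label{eq:contig}
\E F(Y+\theta a)=\E\big[F(Y)\,e^{\theta\<a,Z\>-\theta^2|a|^2/2}\big]
\le e^{\theta^2K^2/2}\big(\E F(Y)^2\big)^{1/2}.
\end{equation}
By \eqref{eq:tweedie}, $|a^\top H(Y)a|\le K^2+\E[\<a,Z\>^2|Y,D,a]$, which is bounded in
$L^4$. So the convergence in (i) holds in $L^2$. Apply \eqref{eq:contig} to
$F=|a^\top Ha-\gamma|$, and use (ii) with bounded convergence. We get
\[
\int_{-T}^{T}\E\big|a^\top H(Y+ua)a-\gamma(Y)\big|\,\de u\to0 .
\]
Since $\ell(0)=0$, $\ell'(0)=-\xi$ and $\ell''(u)=-a^\top H(Y+ua)a$, this proves
\eqref{eq:lan}.

The bound on $\E\xi^2$ follows from \eqref{eq:tweedie}. Next, observe that
\begin{equation}\label{eq:laplace}
e^{\ell(\theta)}=\E\big[e^{-\theta\<a,Z\>-\theta^2|a|^2/2}\,\big|\,Y,D,a\big],
\end{equation}
so $e^{\ell(\theta)}$ is bounded in $L^2$. For bounded continuous $\chi$, a change of
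variables gives $\E[e^{\ell(\theta)}\chi(\gamma(Y+\theta a))]=\E\chi(\gamma(Y))$. By
\eqref{eq:lan} and (ii), every subsequential limit satisfies
$\E[e^{-\theta\xi-\theta^2\gamma/2}\chi(\gamma)]=\E\chi(\gamma)$ for all $\theta$ and
$\chi$. This identifies the conditional Laplace transform of $\xi$. \qed

\section{Proofs of statements from Section~\ref{sec:appl}}\label{sec:proof2}

We begin with regression, where Theorem~\ref{thm:lan} applies most directly. Both
applications use the following facts.

Let $S\in\R^d$ have finite second moment, and let $N\sim\normal(0,\Sigma)$ be
independent of $(S,D)$. Write $h(\Sigma)=h(S+N\,|\,D)$ for the conditional differential
entropy. Let $J(\Sigma)=\E\psi\psi^\top=\E H$ be the Fisher information matrix, where
$\psi$ and $H$ now refer to the density of $S+N$. De Bruijn's identity, data
processing, and the second derivative of entropy along the heat flow \cite{PV,Villani}
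give
\begin{gather}
\frac{\de}{\de t}h(\Sigma+tV)=\frac12\Tr\big(VJ(\Sigma+tV)\big),\label{eq:F1}\\
0\preceq J(\Sigma')\preceq J(\Sigma)\preceq\Sigma^{-1}\quad\text{if }\Sigma\preceq\Sigma',\label{eq:F2}\\
\frac{\de}{\de u}\Tr J(\Sigma+uI)\Big|_{u=0}=-\E\Tr H^2.\label{eq:F3}
\end{gather}
We also need a form of the Wasserstein continuity of entropy \cite{PW}. If
$\Sigma=\sigma^2I$ and $\delta^2=\E|S-S'|^2$, then
\begin{equation}\label{eq:cont}
\big|h(S+N|D)-h(S'+N|D)\big|\le\frac{\delta\sqrt d}{\sigma}+\frac{\delta^2}{2\sigma^2}.
\end{equation}
To see this, bound $h(S+N|D)$ by $-\E\log p'(S+N)$, where $p'$ is the conditional
density of $S'+N$. Then expand around $S'+N$, using $H'\preceq\sigma^{-2}I$ and
$\E|\psi'|^2\le d/\sigma^2$.

\subsection{Regression}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(b) and of sufficiency in (a)]
Fix $u_0>0$ and let $u$ be uniform on $[u_0,2u_0]$. Reveal $u$ and the side information
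$Y=X/\sqrt u+Z$. This changes $I_n(A)$ and $I_n(G)$ by at most
$I(X;Y|u)\le\rho n/(2u_0)$. As $u_0$ is arbitrary, it suffices to treat the augmented
problems.

Replace the rows of $A$ by those of $G$ one at a time. For each $n$, consider the step
at which the mutual information changes most. Let $D$ consist of $u$, the other $m-1$
rows, and their responses. By the chain rule the change equals
\begin{equation}\label{eq:swap}
\E I_W(\pi_a)-\E I_W(\pi_g),
\end{equation}
where $g\sim\normal(0,Q/n)$ and $\pi_a$ is the conditional law of $\<a,X\>$ given
$(a,Y,D)$. We must show that \eqref{eq:swap} tends to zero. Since
$\kappa(g)\le\sqrt{2/n}$, the argument below applies to $g$ as well as to $a$.

We use Theorem~\ref{thm:lan} with $S=X/\sqrt u$. Here $H$ is $u$ times the Hessian
associated with $X+\sqrt uZ$. So \eqref{eq:F2} and \eqref{eq:F3} give
\[
\E\Tr H^2\le\frac{4u_0^2}{u_0}\cdot\frac n{u_0}=4n .
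\]
The positive semidefinite matrix $\Gamma=I-H(Y)$ thus has $\E\Tr\Gamma^2\le10n$. Split
it as $\min(\Gamma,L)+(\Gamma-L)_+$. The first term has norm at most $L$, and the second
has trace at most $\Tr\Gamma^2/L$. Since $a$ is independent of $H(Y)$,
\[
\E\big|a^\top H(Y)a-n^{-1}\Tr(QH(Y))\big|\le(L+1)\kappa(a)+20/L .
\]
Taking $n\to\infty$ and then $L\to\infty$ shows that the left side tends to zero.

Put $\gamma(y)=n^{-1}\min\{\Tr Q,\ \psi(y)^\top Q\psi(y)\}$. By \eqref{eq:tweedie},
$\Tr(QH)\le\Tr Q$ and
\[
\Tr(QH)-\psi^\top Q\psi=\E[\Tr Q-Z^\top QZ\,|\,Y,D],
\]
which has $L^2$ norm at most $\sqrt{2n}$. Let $\bar a=a\ind_{\{|a|\le2\}}$. Because
$|a|^2-\Tr Q/n\to0$ in $L^1$, we have $\bar a=a$ with probability tending to one. Hence
$\bar a$ satisfies (i). By \eqref{eq:contig},
\[
\E|\psi(Y+\theta\bar a)-\psi(Y)|\le|\theta|e^{2\theta^2}
\big(\E|H(Y)\bar a|^2\big)^{1/2}\le2|\theta|e^{2\theta^2}.
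\]
Since $\sqrt\gamma$ is an $n^{-1/2}$-Lipschitz function of $\psi$, condition (ii) holds
too.

Now $\<a,X\>=\sqrt u\,(\<a,Y\>-\<a,Z\>)$. Combining \eqref{eq:lan} with
\eqref{eq:laplace}, we obtain in probability, uniformly for bounded $\theta$,
\[
\log\int e^{\theta(x-\mu_a)}\pi_a(\de x)-\frac{\theta^2v}2\to0,\qquad
v=u\Big(\frac{\Tr Q}n-\gamma(Y)\Big),
\]
where $\mu_a$ is the mean of $\pi_a$. The variance $v$ is bounded and does not depend on
$a$. Therefore ${\sf W}_2(\pi_a,\normal(\mu_a,v))\to0$ in probability. As
$\E\<a,X\>^2\le\rho$, both $\mu_a$ and $I_W(\pi_a)$ are bounded in $L^2$. Regularity
gives
\[
\E I_W(\pi_a)=\E I_W\big(\normal(\mu_a,v)\big)+o(1).
\]

For additive noise the right side does not depend on $\mu_a$, so \eqref{eq:swap} tends
to zero. For a general channel, pass to a subsequence along which $(\mu_a,v)$ and
$(\mu_g,v)$ converge in law. Both $a$ and $g$ are independent of $(X,v)$. So
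\eqref{eq:clt} implies
$\E[e^{it\<a,X\>}\chi(v)]-\E[e^{it\<g,X\>}\chi(v)]\to0$ for continuous $\chi$. In the
limit,
\[
\E\big[e^{it\mu_a-t^2v/2}\chi(v)\big]=\E\big[e^{it\mu_g-t^2v/2}\chi(v)\big].
\]
The factor $e^{-t^2v/2}$ can be absorbed into $\chi$. The two limit laws therefore
coincide, and again \eqref{eq:swap} tends to zero.
\end{proof}

\begin{proof}[Proof of necessity in (a)]
Suppose $\kappa(a)\not\to0$. Split a test matrix into its positive and negative parts.
Along a subsequence we find $0\preceq B\preceq I$ such that $q=a^\top Ba$ and
$\tau=\E q\le1$ satisfy $\E|q-\tau|\ge c>0$. Take $X\sim\normal(0,B)$. For $x\ge0$,
\[
-\frac{(x-\tau)^2}2\le\log\frac{1+x}{1+\tau}-\frac{x-\tau}{1+\tau}\le-\frac{(\tau-x)_+^2}8 .
\]
By Hadamard's inequality and $\E(\tau-q)_+\ge c/2$,
\[
2I_n(A)=\E\log\det(I+ABA^\top)\le m\log(1+\tau)-mc^2/32 .
\]
On the other hand, $\E\|GBG^\top-\tau I\|_F^2=m(m+1)\Tr((QB)^2)/n^2\le m(m+1)/n$. Hence
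$2I_n(G)\ge m\log(1+\tau)-m(m+1)/(2n)$. The two differ by order $n$ when
$\alpha<c^2/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(c)]
Take $B$ diagonal with independent random signs. Since
$\E|\sum_j\pm c_j|\ge\max_j|c_j|$, the coordinates of $a$ satisfy
$\E\max_ja(j)^2\le\kappa(a)+1/n\to0$. Also $|a|^2-\Tr Q/n\to0$ and $\<a,a'\>\to0$ in
probability.

Let $c_n=\exp(-t^2\E X_1^2\,\Tr Q/2n)$. Lindeberg's central limit theorem, applied given
$(a,a')$, yields $\E e^{it\<a,X\>}=c_n+o(1)$ and $\E e^{it\<a-a',X\>}=c_n^2+o(1)$. Hence
$\E[e^{it\<a,X\>}|X]-c_n\to0$ in $L^2$. Finally,
$(X^\top QX-\E X_1^2\,\Tr Q)/n\to0$ in probability. Indeed, the diagonal part obeys the
weak law of large numbers, and the off-diagonal part has variance $O(1/n)$.
\end{proof}

\subsection{CDMA: Adding One User}

Assume condition (a) of Theorem~\ref{thm:cdma}. We may take $P$ centered, with variance
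$\rho>0$. If the noise covariance dominates $\sigma^2I$, then adding a user with
signature $a$ raises the output entropy by the mutual information between its symbol and
the output. This number lies in
\begin{equation}\label{eq:one}
\big[\,0,\ \tfrac12\log(1+\rho|a|^2/\sigma^2)\,\big].
\end{equation}
By the Efron--Stein inequality, ${\rm Var}\,C_n(A)=O(1/n)$. So only expectations need to
be considered.

We make two reductions. First, we may assume that $P$ has bounded support. Indeed, by
\eqref{eq:cont}, a centered change of the symbols of size $\delta$ in $L^2$ changes both
$\E C_n(A)$ and $C_{\rm RS}$ by $O(\delta)$. Here we use that the minimum in
\eqref{eq:tanaka} is attained in $(0,\sigma^{-2}]$.

Second, $|a|^2\to1$ in $L^1$ by Scheff\'e's lemma. So by \eqref{eq:one}, replacing $a$
with $a\ind_{\{|a|\le2\}}$ changes $\E C_n(A)$ by $o(1)$. After this truncation,
\begin{equation}\label{eq:trunc}
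|a|\le2,\qquad m\E aa^\top\preceq I,\qquad\E\big||a|^2-1\big|\to0,\qquad
m\E\<a,a'\>^4\to0 .
\end{equation}
The last property follows from
$m\E\<a,a'\>^4\le\eps^2+256\,m\P(|\<a,a'\>|>\eps)$.

Let $h_k(\Sigma)$ and $J_k(\Sigma)$ be the entropy and the Fisher information for
$S=\sum_{i\le k}a_iX_i$ and $D=(a_1,\dots,a_k)$. Call the pair $(k,\Sigma)$
\emph{$K$-regular} if $k\le Km$, $(2/K)I\preceq\Sigma\preceq KI$, and
\begin{equation}\label{eq:regular}
\Tr\big[J_k(\Sigma-uI)-J_k(\Sigma+uI)\big]\le Kum\qquad\text{for }0<u\le1/K .
\end{equation}

An incoherent vector need not be concentrated, as the example of sparse signatures
shows. The next result says that it nevertheless satisfies the hypothesis of
Theorem~\ref{thm:lan}.

\begin{proposition}\label{prop:cavity}
Fix $K$, and consider any sequence of $K$-regular pairs $(k,\Sigma)$ with $m\to\infty$.
Let $a$ be a further independent signature and $\gamma=a^\top J_k(\Sigma)a$. Then
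\[
\E\big|a^\top H(S+N)a-\gamma\big|\to0,\qquad
h_{k+1}(\Sigma)-h_k(\Sigma)-\E I_P(\gamma)\to0 .
\]
\end{proposition}

\begin{proof}
Multiply all vectors by $\Sigma^{-1/2}$, so that the noise becomes
$Z\sim\normal(0,I)$. This leaves both assertions unchanged. Below, $C$ denotes constants
depending only on $K$ and $P$. We now have $|a|\le C$ and $m\E aa^\top\preceq CI$. We
still have $m\E\<a,a'\>^4\to0$, because $\E\<a,a'\>^4$ is the squared norm of the tensor
$\E a^{\otimes4}$. By \eqref{eq:F2}, condition \eqref{eq:regular} holds at $\Sigma=I$
with $K^3$ in place of $K$. In particular $\E\Tr H^2\le Cm$, by \eqref{eq:F3}.

Write $A=(a_1,\dots,a_k)$, $Y=S+Z$, $H=H(Y)$, $h=h_k$ and $J=J_k(I)$.

\emph{Step 1: a small net.} For $f\in L^2({\rm law}(a))$, set
${\cal T}f=m\E[f(a)aa^\top]$. Let $\cB=\{{\cal T}f:|f|\le1\}$. Every $B\in\cB$ has
$\|B\|\le C$. For a fixed symmetric matrix $M$,
\[
\E|a^\top Ma|=m^{-1}\max_{B\in\cB}\Tr(BM).
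\]
View ${\cal T}$ as a map into matrices with the Frobenius norm. Then ${\cal T}^*{\cal T}$
has kernel $m^2\<a,a'\>^2$. So the fourth powers of the singular values of ${\cal T}$ sum
to $m^4\E\<a,a'\>^4=o(m^3)$. For fixed $\delta>0$, only $o(m)$ of them exceed
$\delta\sqrt m$.

Thus $\cB$ lies within $\delta\sqrt m$ of a subspace of dimension $o(m)$, and inside a
ball of radius $C\sqrt m$. By a volume bound it has a $3\delta\sqrt m$-net
$\cN\subseteq\cB$ with $0\in\cN$ and $\log|\cN|=o(m)$. Since
$\E\|H-J\|_F^2\le Cm$,
\begin{equation}\label{eq:net}
\E|a^\top(H-J)a|\le C\delta+m^{-1}\E\max_{B\in\cN}\Tr\big(B(J-H)\big).
\end{equation}

\emph{Step 2: convexity.} The function $\Phi(y)=\log p(y)+|y|^2/2$ is convex, with
$\nabla\Phi(y)=\E[S\,|\,Y=y,A]$. In particular $Z-\psi(Y)=\nabla\Phi(Y)-S$. By
\eqref{eq:tweedie},
\[
\Tr\big(B(J-H)\big)=\E\big[\Tr(BJ)-\Tr B+\<BZ,\nabla\Phi(Y)-S\>\,\big|\,Y,A\big].
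\]
Fix a small $t>0$. Put $Y_B=Y+tBZ$ and $\Sigma_B=(I+tB)^2$. Convexity gives
\[
t\<BZ,\nabla\Phi(Y)\>\le\Phi(Y_B)-\Phi(Y).
\]
Let $h_A(\Sigma)$ be the entropy for the given matrix $A$, so that $h=\E h_A$. Gibbs'
inequality gives $\E[\log p(Y_B)|A]\le-h_A(\Sigma_B)$. Hence
\[
\E[\Phi(Y_B)-\Phi(Y)\,|\,A]\le h_A(I)-h_A(\Sigma_B)+t\Tr B+Ct^2m .
\]
The segment from $I$ to $\Sigma_B$ lies between $(1-Ct)I$ and $(1+Ct)I$. By
\eqref{eq:F2} and \eqref{eq:regular}, the Fisher information along it stays within $Ctm$
of $J$ in trace norm. So \eqref{eq:F1} gives
$h(\Sigma_B)-h(I)\ge t\Tr(BJ)-Ct^2m$. Define
\[
U_B=\Phi(Y_B)-\E[\Phi(Y_B)|A]-h_A(\Sigma_B)+h(\Sigma_B).
\]
Combining these estimates,
\begin{equation}\label{eq:conv}
\E\max_{B\in\cN}\Tr\big(B(J-H)\big)\le Ctm+\E\max_{B\in\cN}|\<BZ,S\>|
+\frac2t\,\E\max_{B\in\cN}|U_B| .
\end{equation}

\emph{Step 3: concentration.} We show that the two maxima on the right of
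\eqref{eq:conv} have expectation $o(m)$. Given $S$, the first is a maximum of absolute
values of Gaussian variables. Its mean is at most
$C\E|S|\sqrt{\log(2|\cN|)}=o(m)$. By \eqref{eq:one}, $h_A(\Sigma_B)$ has bounded
differences in the columns. McDiarmid's inequality then gives
$\E\max_{\cN}|h_A(\Sigma_B)-h(\Sigma_B)|\le C\sqrt{m\log(2|\cN|)}=o(m)$.

It remains to control $\Phi(Y_B)$ given $A$. Since $\nabla\Phi$ is a posterior mean of
$S$ and the symbols are bounded, $\Phi$ is Lipschitz with constant
\[
\Lambda=C\sup_{|e|\le1}\sum_{i\le k}|\<a_i,e\>| .
\]
Symmetrization and the contraction principle \cite{BLM} give
$\E\Lambda\le Ck/\sqrt m+C\sqrt k$. The Efron--Stein inequality gives
${\rm Var}\,\Lambda\le Ck$. Hence $\E\Lambda^2\le Cm$.

Let $L\ge1$, and let $\Pi$ project on the eigenspaces of $AA^\top$ with eigenvalue at
most $L$. We have $\E\Tr((AA^\top)^2)\le k\E|a|^4+k^2\E\<a,a'\>^2\le Cm$. Therefore
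$\E|S-\Pi S|^2\le Cm/L$. Replacing $\Phi(Y_B)$ by
\[
F_B(X,Z)=\Phi\big(\Pi AX+(I+tB)Z\big)
\]
causes an error of at most $\Lambda|S-\Pi S|$, simultaneously for all $B$. This error has
mean at most $Cm/\sqrt L$.

Given $A$, the function $F_B$ is convex and $\Lambda\sqrt L$-Lipschitz in $X$, and
$2\Lambda$-Lipschitz in $Z$. Apply Gaussian concentration to $F_B-\E[F_B|X,A]$. Apply
Talagrand's inequality for convex Lipschitz functions of independent bounded variables
\cite{BLM} to $\E[F_B|X,A]-\E[F_B|A]$. Both are sub-Gaussian with variance proxy
$C\Lambda^2L$. Consequently
\[
\E\max_{B\in\cN}\big|\Phi(Y_B)-\E[\Phi(Y_B)|A]\big|
\le C\sqrt{mL\log(2|\cN|)}+Cm/\sqrt L .
\]
In \eqref{eq:net} and \eqref{eq:conv}, let $m\to\infty$, then $L\to\infty$, then $t\to0$,
and finally $\delta\to0$. This proves the first assertion.

\emph{Step 4: the increment.} Theorem~\ref{thm:lan} now applies. Condition (ii) is
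trivial, since $\gamma$ does not depend on $y$. If $X_0\sim P$ is the new symbol, then
\[
h_{k+1}(I)-h_k(I)=I(X_0;Y+aX_0\,|\,A,a)=-\E\log\int e^{\ell(X_0-x)}P(\de x).
\]
As $P$ has bounded support, \eqref{eq:lan} shows that this equals
\[
-\E\log\int e^{-(X_0-x)\xi-(X_0-x)^2\gamma/2}P(\de x)+o(1).
\]
The integrand of the expectation is continuous in $(\xi,\gamma)$ and grows at most
linearly in $\xi$, which is bounded in $L^2$. When $\xi\sim\normal(0,\gamma)$ given
$\gamma$, its mean is exactly $\E I_P(\gamma)$. Passing to subsequences finishes the
proof.
\end{proof}

\subsection{CDMA: Proof of Theorem~\ref{thm:cdma}}

\begin{proof}[Proof that (a) implies (c)]
Recall that $I_P$ is strictly concave, with $I_P'={\rm mmse}/2$, where
${\rm mmse}(\gamma)\in(0,\rho]$ is decreasing \cite{GSV}. For $v>0$ define the convex
function
\[
I^*(v)=\sup_{\gamma\ge0}\{I_P(\gamma)-v\gamma/2\}.
\]
If $v={\rm mmse}(\gamma)$, the supremum is attained at $\gamma$. Substitute
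$I_P(\gamma)=\min_v\{I^*(v)+v\gamma/2\}$ in \eqref{eq:tanaka} and minimize over $\gamma$
first. This gives
\begin{equation}\label{eq:dual}
C_{\rm RS}=\inf_{v>0}\Big\{I^*(v)+\frac1{2\beta}\log\Big(1+\frac{\beta v}{\sigma^2}\Big)\Big\}.
\end{equation}

We replace the users by Gaussian noise, one at a time. This is a matrix-valued form of
the adaptive interpolation of Barbier and Macris \cite{BM}. The use of monotonicity in
the initial condition also comes from their method.

Fix $\eps>0$. For $s\in[0,3\eps]$ set $\tau=\sigma^2+s$ and $\Sigma_n=\tau I$. For
$k=n-1,\dots,0$, define
\[
\gamma_k(a)=a^\top J_k(\Sigma_{k+1})a,\qquad
\Sigma_k=\Sigma_{k+1}+\E[v_k(a)aa^\top].
\]
We use two choices of $v_k$: either $v_k\equiv v$ for a fixed $v>0$, or
$v_k(a)={\rm mmse}(\gamma_k(a))$. In both cases the $\Sigma_k$ are deterministic and
$0\preceq\Sigma_k-\Sigma_{k+1}\preceq(C/m)I$.

By \eqref{eq:F2} and backward induction on $k$,
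\[
\Sigma_k(s')\succeq\Sigma_k(s)+(s'-s)I\qquad\text{for }s'\ge s .
\]
Hence $g_k(s)=m^{-1}\Tr J_k(\Sigma_{k+1}(s))$ is nonincreasing, with values in
$[0,\sigma^{-2}]$. For $s\in[\eps,2\eps]$ and $u\le\eps$, the left side of
\eqref{eq:regular} at $\Sigma_{k+1}(s)$ is at most $m[g_k(s-u)-g_k(s+u)]$. Apply the
Hardy--Littlewood maximal inequality to the measure $-\de g_k$. For large $K$, it shows
that $(k,\Sigma_{k+1}(s))$ is $K$-regular for all $s\in[\eps,2\eps]$ outside a set of
measure $C/K$.

Consider the identity
\[
h_n(\Sigma_n)-h_0(\Sigma_0)=\sum_{k=0}^{n-1}
\Big\{\big[h_{k+1}(\Sigma_{k+1})-h_k(\Sigma_{k+1})\big]
-\big[h_k(\Sigma_k)-h_k(\Sigma_{k+1})\big]\Big\}.
\]
At a regular pair, the first bracket is $\E I_P(\gamma_k)+o(1)$ by
Proposition~\ref{prop:cavity}. The error is uniform, because the proposition holds along
every sequence. The second bracket is $\frac12\E[v_k\gamma_k]+O(1/m)$, by
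\eqref{eq:F1}, \eqref{eq:F2} and \eqref{eq:regular}. At all other pairs these quantities
are bounded uniformly in $K$.

Average over $s$, let $m\to\infty$, and then let $K\to\infty$. Writing $c_n(\tau)$ for
$\E C_n(A)$ at noise variance $\tau$, we obtain
\begin{equation}\label{eq:sumrule}
c_n(\tau)=\frac1{2n}\log\det\frac{\Sigma_0}\tau
+\frac1n\sum_{k=0}^{n-1}\E\Big[I_P(\gamma_k)-\frac{v_k\gamma_k}2\Big]+e_n(s),
\qquad\int_\eps^{2\eps}|e_n(s)|\,\de s\to0 .
\end{equation}

Let $\beta_n=n/m$. With the first choice, $\Sigma_0\preceq(\tau+\beta_nv)I$, and each
summand is at most $I^*(v)$. Therefore
\[
c_n(\tau)\le I^*(v)+\frac1{2\beta_n}\log\Big(1+\frac{\beta_nv}\tau\Big)+e_n(s).
\]

With the second choice, the $k$-th summand equals $\E I^*(v_k)$. Let
$\bar v=n^{-1}\sum_kv_k$. By convexity the summands average to at least
$\E I^*(\bar v)$. Moreover $\Sigma_0=\tau I+n\E[\bar v(a)aa^\top]$. For a unit vector
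$e$, the weight $m\<a,e\>^2$ has mean at most one. So Jensen's inequality gives
\[
\log\frac{e^\top\Sigma_0e}\tau\ge
\E\Big[m\<a,e\>^2\log\Big(1+\frac{\beta_n\bar v(a)}\tau\Big)\Big].
\]
Sum over an eigenbasis of $\Sigma_0$ and use $\E||a|^2-1|\to0$. The result is
\[
c_n(\tau)\ge\E\Big[I^*(\bar v)+\frac1{2\beta_n}
\log\Big(1+\frac{\beta_n\bar v}\tau\Big)\Big]+e_n(s)-o(1).
\]
The expectation is at least the infimum in \eqref{eq:dual}, with $(\beta_n,\tau)$ in place
of $(\beta,\sigma^2)$.

Both $c_n(\tau)$ and that infimum are Lipschitz in $\tau\ge\sigma^2$, uniformly in $n$.
For $c_n$ this follows from \eqref{eq:F1} and \eqref{eq:F2}. Average the two bounds over
$s$, let $m\to\infty$ and then $\eps\to0$, and optimize $v$ in the upper bound. This gives
$c_n(\sigma^2)\to C_{\rm RS}$.
\end{proof}

\begin{proof}[Proof that (c) implies (b)]
Let $\nu_m$ be the expected spectral distribution, and take $P=\normal(0,1)$. Then
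\[
\E C_n(A)=\frac m{2n}\int\log(1+x/\sigma^2)\,\nu_m(\de x).
\]
Gaussian signatures satisfy (a), hence (c). So this integral has the same limit as for
them, namely $\int\log(1+x/\sigma^2)\,\mu_\beta(\de x)$. The measures $\nu_m$ have mean
$n/m$. They are therefore tight, and every limit point has the same logarithmic transform
as $\mu_\beta$. Differentiating in $\sigma^2$ identifies its Stieltjes transform.
\end{proof}

\begin{proof}[Proof that (b) implies (a)]
We return to the untruncated signatures. The first part of the argument is in the spirit
of \cite{Yaskov}. Fix $t>0$, and let $r=r(t)$. Define
\[
R=\Big(I+t\sum_{i<n}a_ia_i^\top\Big)^{-1},\qquad
R'=\big(R^{-1}+ta_na_n^\top\big)^{-1},\qquad q=a_n^\top Ra_n .
\]
Then $0\le\Tr(R-R')\le1$, so (b) gives $\E q=\E\Tr R/m\to r$. The Sherman--Morrison
formula and exchangeability give
\[
1-\frac1m\E\Tr R'=\frac nm\,\E\frac{tq}{1+tq}.
\]
Comparing with \eqref{eq:MP}, Jensen's inequality for the strictly concave function
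$tq/(1+tq)$ is asymptotically tight. Hence $q\to r$ in probability, and so in $L^1$.

Now $|a_n|^2\ge q$ and $\E(|a_n|^2-q)\to1-r\le\beta t$. Thus
$\limsup\E||a|^2-1|\le2\beta t$. As $t$ is arbitrary, $|a|^2\to1$ in $L^1$.

Next let $a$ be independent of $a_1,\dots,a_n$. Fix $\eps>0$, take $t=\eps/(2\beta)$, and
let $E=\{|\<a,a_n\>|>\eps\}$. We claim that $n\P(E\cap F)\to0$ if $\P(F)\to0$ and $F$ is
of one of two kinds.

In the first kind, $F$ does not depend on $a_n$, or does not depend on $a$. Say the
former. Chebyshev's inequality in $a_n$ gives
$n\P(E\cap F)\le\beta_n\eps^{-2}\E[|a|^2\ind_F]\to0$.

In the second kind, $F$ is invariant under permutations of $a_1,\dots,a_n$. Then
$n\P(E\cap F)=\E[M\ind_F]$, where $M=\#\{j\le n:|\<a,a_j\>|>\eps\}$. Given $a$, the
variable $M$ is binomial with mean at most $\beta_n|a|^2/\eps^2$. So $M$ is uniformly
integrable, and the claim follows.

Outside five events of these kinds, $|a|^2$ and $|a_n|^2$ equal $1+o(1)$, while
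$a^\top Ra$, $a_n^\top Ra_n$ and $a^\top R'a$ equal $r+o(1)$. For the last form, note that
$a^\top(R-R')a\ge0$ has mean at most $1/m$. Cauchy--Schwarz then gives
$|a^\top(I-R)a_n|\le1-r+o(1)\le\eps/2+o(1)$. If $E$ also occurred, we would have
\[
a^\top Ra-a^\top R'a=\frac{t\,(a^\top Ra_n)^2}{1+t\,a_n^\top Ra_n}
\ge\frac{t\eps^2}{4(1+t)}-o(1).
\]
This is impossible for large $m$, since the left side is $o(1)$. So $E$ is contained in the
union of the five events, and $n\P(E)\to0$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:ber}}

Condition (a) does not involve the load. So, for the original and for the truncated
signatures, when $k/m\to\beta'$,
\[
\frac1mh_k(\tau I)-\frac12\log(2\pi e)\to
f(\beta',\tau)=\min_{\gamma>0}\Big\{\beta'I_P(\gamma)+\frac12(\tau\gamma-1-\log\gamma)\Big\}.
\]
The convergence is locally uniform by \eqref{eq:F1}, \eqref{eq:F2} and \eqref{eq:one}.
Since the minimizer is unique, $f$ has partial derivatives $I_P(\gamma_*)$ and
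$\gamma_*/2$ at $(\beta,\sigma^2)$.

The entropy $h_k(\tau I)$ is concave in $\tau$. It is also concave in $k$, because
additional interference can only reduce the information about a new symbol. Hence, for
any $\tau_m\to\sigma^2$ and for both ensembles,
\begin{equation}\label{eq:deriv}
h_n(\tau_mI)-h_{n-1}(\tau_mI)\to I_P(\gamma_*),\qquad
m^{-1}\Tr J_{n-1}(\tau_mI)\to\gamma_* .
\end{equation}

Consider first the truncated ensemble. For each small $\eps$, the maximal inequality gives
a $K$ such that, for every large $m$, the pair $(n-1,\tau I)$ is $K$-regular for some
$\tau\in[\sigma^2-2\eps,\sigma^2-\eps]$. A diagonal argument gives $\tau_m<\sigma^2$,
$\tau_m\to\sigma^2$, along which the conclusions of Proposition~\ref{prop:cavity} hold.

By \eqref{eq:deriv} and \eqref{eq:trunc}, the variable $\gamma=a^\top J_{n-1}(\tau_mI)a$
satisfies $\E\gamma\to\gamma_*$ and $\E I_P(\gamma)\to I_P(\gamma_*)$. Strict concavity
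implies $\gamma\to\gamma_*$ in probability. Given $X_n=\pm1$, the log-likelihood ratio in
favor of the wrong symbol is $\ell(\pm2)$. By Theorem~\ref{thm:lan} it converges in law to
$\normal(-2\gamma_*,4\gamma_*)$. So the error probability in this system has the stated
limit.

On the event $|a_n|\le2$, the true output is obtained from this system by adding the
omitted users and independent noise. It is therefore a degraded observation of $X_n$. By
\eqref{eq:deriv}, the two observations carry the same information about $X_n$ up to
$o(1)$. Pinsker's inequality shows that the two posteriors of $X_n$ differ by $o(1)$ in
$L^1$. The two error probabilities thus have the same limit. \qed

\end{document}
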